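\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\I}{\mathrm i}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sch}{\mathfrak S}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[Optimal accumulation rate of eigenvalues]{The optimal accumulation rate of eigenvalues for Dirac and fractional Schr\"odinger operators with complex potentials}
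\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the eigenvalues of Dirac and fractional Schr\"odinger operators with complex $L^q$ potentials must approach the essential spectrum. Away from critical values their distances to it are summable to the power $\max\{1,\min\{2q-d,q\}\}$, and for every $q$ no smaller power will do. The bound for $(d+1)/2<q<d$ and the examples are new even for the Laplacian. Both use subharmonicity with respect to the potential.
\end{abstract}

\maketitle

\section{Introduction}

A complex potential can produce eigenvalues that converge to an interior point of the essential spectrum. The speed of this convergence has been studied by many authors, see for instance \cite{BGK,DHK,Ha,Du,FS,Cu,Fr,CK,BP2}. For $-\Delta+V$ with $V\in L^q(\R^d)$, $d\geq2$, one asks for which $\gamma$ the distances of such eigenvalues to $[0,\infty)$ belong to $\ell^\gamma$. Frank and Sabin \cite{FS} showed that one may take $\gamma=1$ if $d/2<q\leq(d+1)/2$. Cuenin \cite[Thm. 2.3]{Cu} extended this to fractional Laplacians, fractional Bessel operators and Dirac operators, again with decay of order $L^{(d+1)/2}$ or better. For larger $q$ the best results known to us concern the Laplacian. Every $\gamma>2q-d$ is admissible by a theorem of Frank \cite[Thm. 1.2]{Fr}, and $\gamma=q$ is admissible by \cite{Ha} and \cite[Thm. 1.3]{Fr}. For radial potentials, Cuenin and Keedle-Isack \cite{CK} obtained $\gamma=1$ for $(d+1)/2<q<d$.

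Less is known about lower bounds. Accumulation does occur, by examples of Pavlov \cite{Pa} on the half-line, of B\"ogli \cite{Bo} for $q>d$, and of B\"ogli and Cuenin \cite{BC} for $q>(d+1)/2$. Eigenvalue sums for imaginary step potentials were estimated from below in \cite{Cu2} for $d=1$ and in \cite{BPS,BP} for balls. Cuenin and Frank \cite[Question 3]{CF} asked which of the bounds of \cite{FS,Fr} are sharp.

We show that for all the operators considered in \cite{Cu}, and for all $1\leq q<\infty$, the optimal exponent is
\begin{align}\label{gamma}
\gamma(q)=\begin{cases}1&\mbox{if }q\leq (d+1)/2,\\ 2q-d&\mbox{if }(d+1)/2<q<d,\\ q&\mbox{if }q\geq d,\end{cases}
\end{align}
and that it is attained. The upper bound extends Cuenin's theorem to all $q$ and reaches the endpoint that is missing in Frank's. We also prove the $\ell^1$ bound under a weak-type condition that is more general than $V\in L^{(d+1)/2}$. The examples show that none of the three exponents in \eqref{gamma} can be lowered.

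The common tool is the fact that suitably weighted eigenvalue sums depend subharmonically on the potential. Such a sum is therefore controlled by its average over the phase of a coupling constant, which can be computed as in Cartan's identity from Nevanlinna theory. Plurisubharmonicity in the potential was used by Christiansen \cite{Ch} to count resonances. For the upper bound it gives a Jensen inequality that involves only singular values of the Birman--Schwinger operator. This lets us combine the resolvent estimates of \cite{FS} with the Lieb--Thirring device of truncating the potential at the height of the eigenvalues. For the lower bound we start from a widened version of the Knapp tube of \cite{BC}, which carries many Gaussian quasimodes of the kind found in \cite{Da}, and we turn these into eigenvalues by a small perturbation. That small multiplicative perturbations of complex symmetric operators can do this is an idea of Sj\"ostrand \cite{Sj}; the implementation here is different. The example for $\gamma=1$ uses Pavlov's mechanism, a spectral singularity of very high order. Inverse spectral theory is not available for our operators, and we replace it by an iteration.

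The paper is organized as follows. Section \ref{sec main} contains the assumptions and the results. The resolvent estimates are derived in Section \ref{sec res} and the upper bounds in Section \ref{sec upper}. In Section \ref{sec many} we construct potentials with nearly the largest possible number of eigenvalues, and in Section \ref{sec sharp} we prove that \eqref{gamma} is optimal. Section \ref{sec further} concerns the dependence on the norm of $V$. The quasimodes are constructed in an appendix.

Notation: We write $q_0=(d+1)/2$, $D=-\I\nabla$, $R_0(z)=(H_0-z)^{-1}$ and $\delta(z)=\dist(z,\sigma(H_0))$. The norms of $L^r$ and weak $L^r$ are $\|\cdot\|_r$ and $\|\cdot\|_{r,\infty}$, and $\|\cdot\|$ is the $L^2$ norm or the operator norm. The singular values of a compact operator $T$ are $s_n(T)$, and $\Sch^r$ are the Schatten classes. We use the inequalities of Weyl, Fan, H\"older and Kato--Seiler--Simon as in \cite{Si}; the last one reads $\|f(x)g(D)\|_{\Sch^r}\leq C\|f\|_r\|g\|_r$ for $r\geq2$. The mean value over a circle is denoted by $\avg$. Eigenvalues are counted with algebraic multiplicity. Constants may depend on $H_0$ and on the exponents involved.

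\section{Main results}\label{sec main}

\begin{assumption}\label{ass H0}
Let $d\geq2$, and let $H_0$ be one of the following operators.
\begin{itemize}
\item $(-\Delta)^{s/2}$ or $(1-\Delta)^{s/2}-1$, with $s>0$. We then put $m=0$.
\item $\mathcal D_m=\sum_j\alpha_jD_j+m\beta$, with $m\in\{0,1\}$ and anticommuting Hermitian matrices $\alpha_1,\dots,\alpha_d,\beta$ whose squares are the identity. We then put $s=1$.
\end{itemize}
As in \cite{Cu}, the set $\Lambda_c$ of critical values is $\{0\}$ for $(1-\Delta)^{s/2}-1$ and for $(-\Delta)^{s/2}$ with $s>1$, it is $\{1,-1\}$ for $\mathcal D_1$, and it is empty otherwise.
\end{assumption}

\begin{assumption}\label{ass V}
Fix a finite $p>1$ with $p\geq d/s$. The potential $V$ is complex-valued, or matrix-valued in the Dirac case, and $V\one_{|V|>t}\in L^p$ for every $t>0$. Here $|V(x)|$ is the modulus or the matrix norm.
\end{assumption}

Put $v=|V|^{1/2}$. By Sobolev's inequality,
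\begin{align}\label{Sobolev}
\|W\langle D\rangle^{-s/2}\|\leq C\|W\|_{2p},
\end{align}
and it follows by approximation that $v\langle D\rangle^{-s/2}$ is compact. Hence
\[
Q(z)=(V/|V|)\,vR_0(z)v,\qquad z\in\rho(H_0),
\]
is a holomorphic family of compact operators. We define $H_0+V$ by Kato's resolvent formula, which gives the form sum if $H_0\geq0$. By the Birman--Schwinger principle, its spectrum in $\rho(H_0)$ consists of the characteristic values of $1+Q(z)$, and the multiplicities agree; see \cite{GLMZ,GHN} and \cite[Prop. 4.1]{Fr}. We denote these eigenvalues by $z_j$.

Finally, let $t_0\geq1$ be any number with $\|V\one_{|V|>t_0}\|_p\leq\eta_0$, where $\eta_0\in(0,1)$ is a small constant depending only on $H_0$ and $p$. We set $V^\flat=V\one_{|V|\leq t_0}$.

\begin{theorem}\label{thm upper}
Suppose that Assumptions \ref{ass H0}--\ref{ass V} hold, and let $K\subset\C\setminus\Lambda_c$ be compact.
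\begin{itemize}
\item[a)] There is a constant $c(K)>0$ such that $\sum_{z_j\in K}\delta(z_j)<\infty$ whenever
\begin{align}\label{weak}
\limsup_{t\to0}\,t^{q_0}\,|\{x:|V(x)|>t\}|<c(K).
\end{align}
\item[b)] If $V^\flat\in L^q$, then
\begin{align}
\sum_{z_j\in K}\delta(z_j)^{2q-d}&\leq C(K,t_0)\big(1+\|V^\flat\|_q^{2q}\big)&&\mbox{if }q_0\leq q<d,\label{mid}\\
\sum_{z_j\in K}\delta(z_j)^{q}&\leq C(K,t_0)\big(1+\|V^\flat\|_q^{q}\big)&&\mbox{if }d\leq q<\infty.\label{large}
\end{align}
\end{itemize}
\end{theorem}

\begin{remark}
The potentials of \cite[Thm. 2.3]{Cu} satisfy Assumption \ref{ass V} with $p=d/s$, and the left side of \eqref{weak} vanishes for them. So a) contains the summability assertion of that theorem. It also covers every $V^\flat$ in a Lorentz space $L^{q_0,r}$ with $r<\infty$. We do not know whether the smallness in \eqref{weak} is needed. If $V\in L^{p_1}$ for some $p_1>p$, then $t_0$ can be chosen in terms of $\|V\|_{p_1}$, and the bounds in b) depend only on norms of $V$. For the Laplacian, \eqref{large} is known \cite{Ha,Fr}.
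\end{remark}

\begin{theorem}\label{thm sharp}
Let $H_0$ be as in Assumption \ref{ass H0}, let $K$ be a closed disk centered at an interior point $\lambda_0\neq0$ of $\sigma(H_0)$, and let $1\leq q<\infty$. Then there exists $V\in L^q\cap L^\infty$ such that
\[
\sum_{z_j\in K}\delta(z_j)^\gamma=\infty\qquad\mbox{for every }\gamma<\gamma(q).
\]
If $q\leq q_0$, then $V$ can be chosen radial, with $|V(x)|\leq C_N\langle x\rangle^{-N}$ for all $N$. If $q>q_0$, then $\|V\|_q+\|V\|_\infty$ can be made arbitrarily small.
\end{theorem}

The case $q>q_0$ is a consequence of the following quantitative statement.

\begin{theorem}\label{thm many}
Let $H_0$ be as in Assumption \ref{ass H0}, and let $I$ be a compact interval of positive length in the interior of $\sigma(H_0)\setminus\{0\}$. Let $1/2\leq\theta\leq1$ and $\eta>0$. There is $c>0$ such that for every small $\eps>0$ one can find a compactly supported potential $V$ with
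\[
\|V\|_\infty\leq2\eps,\qquad|\supp V|\leq\eps^{-1-\theta(d-1)-\eta},
\]
for which $H_0+V$ has at least $c\,\eps^{-1-(2\theta-1)(d-1)}$ eigenvalues in the set $\{\re z\in I,\ \eps/8<|\im z|<2\eps\}$.
\end{theorem}

\begin{remark}
By \eqref{count 1} below, this number is maximal up to a factor $C\eps^{-2\eta}$. For Dirac operators, the potentials in Theorems \ref{thm sharp} and \ref{thm many} are scalar functions times a fixed projection of rank one. For $-\Delta$ and $q_0<q<d$, the potential in Theorem \ref{thm sharp} cannot be radial, in view of \cite{CK}.
\end{remark}

\section{Uniform resolvent estimates}\label{sec res}

In this section $W,W_1,W_2$ are scalar functions. Consider the following two bounds for a Fourier multiplier $A$:
\begin{align}
\|W_1AW_2\|_{\Sch^{d+1}}&\leq C\|W_1\|_{d+1}\|W_2\|_{d+1},\label{P1}\\
\|W_1AW_2\|&\leq C\|W_1\|_{d+1,\infty}\|W_2\|_{d+1,\infty}.\label{P2}
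\end{align}
Both hold for $A=(-\Delta-\zeta)^{-1}$, $\zeta\notin[0,\infty)$, with $C=C_d|\zeta|^{-1/(d+1)}$. The first is \cite[Thm. 12]{FS}. The second follows by H\"older's inequality from the bound $L^{r,2}\to L^{r',2}$, $r=2(d+1)/(d+3)$. That bound is obtained by real interpolation from the restricted weak type estimates at the two endpoints of the critical line, which are due to Guti\'errez \cite{Gu} for $d\geq3$ and are stated in \cite[Thm. 1.4]{KL} for $d\geq2$. We transfer these estimates to $H_0$. The bound \eqref{P1} for these operators is essentially contained in \cite[Sect. 4]{Cu}.

\begin{lemma}\label{lem res}
Let $K\subset\C\setminus\Lambda_c$ be compact and let $0\leq\chi\in C_c^\infty(\R^d)$. Then $A=\chi(D)R_0(z)$ satisfies \eqref{P1} and \eqref{P2}, uniformly for $z\in K\cap\rho(H_0)$. Each norm on their right sides may be replaced by the $L^2$ norm. Moreover,
\begin{align}
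\|WA\|_{\Sch^{2(d+1)}}+\|AW\|_{\Sch^{2(d+1)}}&\leq C\delta(z)^{-1/2}\|W\|_{L^2+L^{d+1}},\label{P3}\\
\|W|A|^{1/2}\|_{\Sch^3}^3&\leq C\delta(z)^{-1/2}\|W\|_{L^2+L^3}^3.\label{P4}
\end{align}
\end{lemma}

\begin{proof}
1. We make two observations about the bounds \eqref{P1}--\eqref{P2}.

(i) They pass from $A$ to $a(D)A$ if the convolution kernel $\check a$ is integrable. Indeed, $a(D)$ is a superposition of translations, and all the norms are translation invariant.

(ii) They hold if the symbol of $A$ is bounded by $C|\xi|^{-1}\one_{|\xi|\leq C}$. Indeed, Kato--Seiler--Simon gives $\|W|A|^{1/2}\|_{\Sch^{d+1}}\leq C\|W\|_{d+1}$. Moreover $\|W|A|^{1/2}\|\leq C\|W|D|^{-d/(d+1)}\|\leq C\|W\|_{d+1,\infty}$ by the Sobolev inequality in Lorentz spaces.

By compactness it is enough to consider $z$ near a point $\lambda\in K$. If $\lambda\in\rho(H_0)$, then (ii) applies. Let $0\neq\lambda\in\sigma(H_0)$. For Dirac operators we apply (i) to the identity
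\[
A=\chi(D)(\mathcal D_m+z)(-\Delta+m^2-z^2)^{-1}.
\]
In the scalar cases the symbol of $H_0$ is $t(|\xi|^2)$, where $t$ is biholomorphic near $t^{-1}(\lambda)>0$. Put $\zeta=t^{-1}(z)$, and let $\psi\in C_c^\infty$ equal $1$ near the sphere $\{t(|\xi|^2)=\lambda\}$ and vanish outside a small neighborhood of it. The functions $\chi\psi\,(|\xi|^2-\zeta)/(t(|\xi|^2)-z)$ are bounded in $C_c^\infty$. Hence (i) applies to $\psi(D)A$, and (ii) applies to $(1-\psi(D))A$.

The case $\lambda=0\in\sigma(H_0)$ occurs only if $H_0$ is homogeneous of degree $s\leq1$. Let $\varkappa=|z|^{1/s}$, and let $\psi\in C_c^\infty$ equal $1$ on $\{|\xi|^s\leq2\}$. By scaling and the cases already treated, $\psi(D/\varkappa)R_0(z)$ satisfies both bounds with constant $C\varkappa^{2d/(d+1)-s}\leq C$. By (i), so does $\psi(D/\varkappa)A$. The symbol of the remainder is at most $C\chi(\xi)|\xi|^{-s}$, so (ii) applies to it.

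2. Let $\chi_1\in C_c^\infty$ be even and equal to $1$ on $\supp\chi$. By Cauchy--Schwarz, $\|W\chi_1(D)f\|\leq\|\widetilde Wf\|$, where $\widetilde W^2=\|\check\chi_1\|_1\,|\check\chi_1|*|W|^2$. Thus $W\chi_1(D)=T\widetilde W$ with $\|T\|\leq1$, and $\|\widetilde W\|_r\leq C\|W\|_2$ for all $r\geq2$. Since $A=\chi_1(D)A\chi_1(D)$, this proves the assertion about $L^2$ norms.

3. Let $\lambda$ be a point of $\sigma(H_0)$ nearest to $z$, and put $z'=\lambda+\I\delta(z)$. The points $z'$ stay in a compact subset of $\C\setminus\Lambda_c$, and $|t-z'|\leq3|t-z|$ for $t\in\sigma(H_0)$. Therefore
\[
AA^*=A^*A\leq9\chi(D)^2\,\frac{R_0(z')-R_0(\overline{z'})}{2\I\delta(z)},
\]
and \eqref{P3} follows from \eqref{P1} and Step 2. Finally, the density of states of $H_0$ is bounded near $K\cap\R$, so the symbol of $A$ satisfies $\int|A(\xi)|^{3/2}\rd\xi\leq C\delta(z)^{-1/2}$. Kato--Seiler--Simon and Step 2 give \eqref{P4}.
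\end{proof}

\section{Proof of Theorem \ref{thm upper}}\label{sec upper}

For a compact operator $T$ we set
\[
\mathcal S(T)=\sum_n\log_+(2s_n(T))=\int_{1/2}^\infty\#\{n:s_n(T)>t\}\,\frac{\rd t}{t}.
\]
Fan's inequality shows that for $1\leq r_i<\infty$,
\begin{align}\label{Fan}
\mathcal S(T_0+T_1+\dots+T_k)\leq C\sum_{i=1}^k\|T_i\|_{\Sch^{r_i}}^{r_i}\qquad\mbox{if }\|T_0\|\leq1/4.
\end{align}
We shall use repeatedly that a nonnegative function $\Phi$ which is subharmonic near $\{|\zeta|\leq2\}$ satisfies
\begin{align}\label{Harnack}
\Phi(1)\leq3\avg_{|\zeta|=2}\Phi(\zeta).
\end{align}
This holds because the Poisson kernel at the point $1$ is at most $3$.

\begin{lemma}\label{lem Jensen}
Let $\Omega\subset\C$ be a bounded domain with Green function $G$ and pole $z_*$. Let $Q$ be a holomorphic family of compact operators on $\Omega$ with $\|Q(z_*)\|\leq1/4$. Then the characteristic values $z_j$ of $1+Q$ satisfy
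\[
\sum_jG(z_j)\leq3\sup_{z\in\Omega}\mathcal S(Q(z)).
\]
\end{lemma}

\begin{proof}
By exhaustion we may assume that $\Omega$ is smooth, that $Q$ is holomorphic near $\overline\Omega$, and that $1+Q$ is invertible on $\partial\Omega$. Let $\Pi_N$ be orthogonal projections of finite rank that tend strongly to $1$. Then $\Pi_NQ\Pi_N\to Q$ uniformly on $\overline\Omega$, and compression does not increase singular values. By the operator Rouch\'e theorem \cite[Ch. XI]{GGK}, it is therefore enough to treat matrices.

Let $h(\zeta,z)=\det(1+\zeta Q(z))$, and let $\omega$ be harmonic measure at $z_*$. For $|\zeta|<4$ we have $h(\zeta,z_*)\neq0$, and the Poisson--Jensen formula gives
\[
\Phi(\zeta):=\sum_{z\in\Omega:\,h(\zeta,z)=0}G(z)=\int_{\partial\Omega}\log|h(\zeta,z)|\rd\omega(z)-\log|h(\zeta,z_*)|.
\]
The first expression is nonnegative and the second is subharmonic in $\zeta$. If $\mu_n(z)$ are the eigenvalues of $Q(z)$, then Jensen's formula and Weyl's inequality give
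\[
\avg_{|\zeta|=2}\log|h(\zeta,z)|=\sum_n\log_+(2|\mu_n(z)|)\leq\mathcal S(Q(z)),
\]
and this average vanishes at $z_*$. The claim follows from \eqref{Harnack}.
\end{proof}

The point of the lemma is that the splitting in \eqref{Fan} need not be holomorphic in $z$, and that its terms may lie in different Schatten classes.

\begin{proof}[Proof of Theorem \ref{thm upper}]
1. If the symbol of a multiplier $B$ is bounded by $C_0\langle\xi\rangle^{-s}$, then \eqref{Sobolev} gives
\begin{align}\label{elliptic}
\|vBv\|\leq CC_0\eta_0+t_0\|B\|.
\end{align}
We will use this only with $C_0$ depending on $H_0$ alone, and we fix $\eta_0$ so that $CC_0\eta_0\leq1/16$. Choose $0<r<1/8$ such that $K'=\{z:\dist(z,K)\leq4r\}$ does not meet $\Lambda_c$. By \eqref{elliptic} there is $Y=Y(K,t_0)\geq1$ with $\|Q(\pm\I Y)\|\leq1/4$ and $K'\subset\{|z|<Y\}$. For $0\leq\eps\leq r/4$ put
\[
\Omega'=\{z:|z|<2Y,\ \delta(z)>r/4\},\qquad\Omega_\eps=\Omega'\cup\{z\in\operatorname{int}K':\delta(z)>\eps\}.
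\]
Let $G_\eps$ be the sum of the Green functions of $\Omega_\eps$ with poles $\I Y$ and $-\I Y$. Every component of $\Omega'$ contains one of the poles. Hence $G_\eps\geq c$ on $\{z\in K':\delta(z)\geq r/2\}$, uniformly in $\eps$.

Now let $z\in K$ and $\eps<\delta(z)<r/2$. Write $z=\lambda+\delta(z)\nu$, where $\lambda\in\sigma(H_0)$ and $|\nu|=1$. The components of $\sigma(H_0)$ are convex. So the open disk with center $\lambda+(\eps+r)\nu$ and radius $r$ lies in $\Omega_\eps$, and $G_\eps\geq c$ on the concentric disk of radius $r/2$. Comparison with a logarithm in the annulus gives $G_\eps(z)\geq c'(\delta(z)-\eps)$. Lemma \ref{lem Jensen} now yields
\begin{align}\label{count 0}
\sum_{z_j\in K}(\delta(z_j)-\eps)_+\leq C(K,t_0)\sup_{z\in\Omega_\eps}\mathcal S(Q(z)).
\end{align}
Since $\mathcal S(Q(z))\leq\mathcal S(vR_0(z)v)$, it remains to estimate the latter.

2. We prove a) by taking $\eps=0$. The function $\mathcal S(Q(z))$ is continuous on the compact set $\overline{\Omega'}\subset\rho(H_0)$, so we only need a bound for $z\in K'\cap\rho(H_0)$. Write $R_0(z)=A+B$, where $A=\chi(D)R_0(z)$ and $\chi$ is chosen, depending only on $K$, so that the symbol of $B$ is $O(\langle\xi\rangle^{-s})$ uniformly in $z$. Because $v\langle D\rangle^{-s/2}$ is compact, $vBv$ is the sum of an operator of norm at most $1/8$ and an operator of uniformly bounded rank and norm.

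Let $v_3=v\one_{|V|\leq t}$. For small $t$, \eqref{weak} gives $\|v_3\|_{d+1,\infty}^{d+1}\leq c(K)$. Since $v-v_3\in L^2$, we can write $v=v_1+v_2+v_3$, where $v_1$ is bounded with compact support and $\|v_2\|_2$ is as small as we like. If $c(K)$ is small, Lemma \ref{lem res} gives $\|(v_2+v_3)A(v_2+v_3)\|\leq1/8$. With $\chi_1=1$ on $\supp\chi$, we have
\[
v_1Av=\big(v_1\chi_1(D)\langle x\rangle^d\big)\big(\langle x\rangle^{-d}Av\big).
\]
The first factor is Hilbert--Schmidt, and the second is uniformly bounded by Lemma \ref{lem res}. The term $(v_2+v_3)Av_1$ is treated in the same way. By \eqref{Fan}, $\mathcal S(vR_0(z)v)$ is bounded, which proves a).

3. For b) we apply Lemma \ref{lem res} on $\overline{\Omega_0}$, which depends only on $K$ and $t_0$. Split $R_0(z)=A+B$ as before, now with $0\leq\chi\leq1$ and with $\chi=1$ on so large a ball that \eqref{elliptic} gives $\|vBv\|\leq1/8$ on $\Omega_0$. Let $\eps>0$ and $z\in\Omega_\eps$, and put $v_0=v\one_{|V|\leq\eps/8}$, $v_1=v-v_0$. Since $\delta(z)>\eps$, we have $\|v_0|A|^{1/2}\|^2\leq1/8$. Thus $\|vBv+v_0Av_0\|\leq1/4$, and we are left with
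\[
v_1Av_1+v_1Av_0+v_0Av_1.
\]
Note that $\|v\one_{|V|>t_0}\|_2\leq1$. We estimate the first term in $\Sch^{d+1}$ by \eqref{P1}, and the other two in $\Sch^{2(d+1)}$ by \eqref{P3} and $\|v_0\|_\infty^2\leq\eps$. Then \eqref{Fan} and \eqref{count 0} give
\begin{align}\label{count 1}
\sum_{z_j\in K}(\delta(z_j)-\eps)_+\leq C\Big(1+\int_{|V^\flat|>\eps/8}|V^\flat|^{q_0}\rd x\Big)^2.
\end{align}
If instead we use \eqref{P4} to estimate the three terms in $\Sch^{3/2}$, $\Sch^3$ and $\Sch^3$, we get
\begin{align}\label{count 2}
\sum_{z_j\in K}(\delta(z_j)-\eps)_+\leq C\eps^{-1/2}\Big(1+\int_{|V^\flat|>\eps/8}|V^\flat|^{3/2}\rd x\Big).
\end{align}

4. For $q=q_0$, \eqref{mid} follows by letting $\eps\to0$ in \eqref{count 1}. For $\gamma>1$ and $z\in K$ we have
\[
\delta(z)^\gamma\leq C\int_0^{r/4}(\delta(z)-\eps)_+\,\eps^{\gamma-2}\rd\eps.
\]
If $q_0<q<d$, take $\gamma=2q-d$, so that $\gamma-1=2(q-q_0)$. By Minkowski's inequality,
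\begin{align*}
\Big(\int_0^\infty\Big(\int_{|V^\flat|>\eps/8}|V^\flat|^{q_0}\rd x\Big)^2\eps^{\gamma-2}\rd\eps\Big)^{1/2}
&\leq\int|V^\flat|^{q_0}\Big(\int_0^{8|V^\flat|}\eps^{\gamma-2}\rd\eps\Big)^{1/2}\rd x\\
&=C\|V^\flat\|_q^q,
\end{align*}
and \eqref{mid} follows from \eqref{count 1}. If $q\geq d$, take $\gamma=q$. Since $q>3/2$, \eqref{count 2} and Fubini's theorem give \eqref{large}.
\end{proof}

\section{Proof of Theorem \ref{thm many}}\label{sec many}

We begin with a reduction to a scalar problem, which is also used in the next section. The operator $-\mathcal D_m$ is again a Dirac operator, so we may assume that $I\subset(m,\infty)$. From now on $V$ is a bounded scalar function. In the Dirac case it stands for the potential $Vee^*$, where $e$ is a unit vector with $\beta e=e$. Since $e^*\alpha_je=0$, we have $e^*R_0(z)e=(z+m)(-\Delta+m^2-z^2)^{-1}$. For $\im z>0$ we accordingly define $g_z=P_z(D)^{-1}$, where
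\[
P_z(\xi)=\frac{|\xi|^2}{z+m}-(z-m)
\]
in the Dirac case, and $P_z(D)=H_0-z$ in the scalar cases. In all cases $P_z$ is radial and $\im P_z\leq-\im z$, so that $\|g_z\|\leq1/\im z$. If $V$ has compact support, then the eigenvalues in the upper half-plane are the zeros of
\[
h_V(z)=\Det_n(1+Vg_z),
\]
with the same multiplicities \cite[Lemma 3.2]{Fr}. Here $n\geq2$ is a fixed integer larger than $d/s$. The function $h_V(z)$ is holomorphic in $(V,z)$ and does not vanish for $\im z>\|V\|_\infty$.

Fix $0<\tau<\eta/(2d)$ and put
\[
\ell=\eps^{-1-\tau},\qquad w=\ell^\theta,\qquad L=\eps\ell^2=\eps^{-\tau}\ell,\qquad M=(w^2/\ell)^{d-1}.
\]
Our starting point is the potential
\[
V_0(x)=-\I\eps\,\frac{x_1}{L}\,\one_U(x),\qquad U=(-L,L)\times(-\eps^{-\tau}w,\eps^{-\tau}w)^{d-1}.
\]
For small $\eps$ we have $|U|\leq\eps^{-1-\theta(d-1)-\eta}$ and $M\geq\eps^{-(2\theta-1)(d-1)}$. The next lemma is proved in the appendix.

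\begin{lemma}\label{lem quasi}
Let $\re z\in I$ and $0<\im z\leq\eps/4$. There is a space $\mathcal Q$ of Schwartz functions with $cM\leq\dim\mathcal Q\leq CM$ such that for all $u\in\mathcal Q$, all $N$ and all multi-indices $\alpha$,
\[
\|(P_z(D)+V_0)u\|\leq C_N\eps^N\|u\|,\qquad\|\partial^\alpha u\|_\infty\leq C_\alpha\|u\|.
\]
The constants do not depend on $z$ and $\eps$.
\end{lemma}

Let $\mathcal V=\{V\in L^\infty(U):\|V\|_\infty<2\eps\}$. Let $\mathbb D$ be a disk with center $z_*=\lambda+3\I\eps$ and radius $R=23\eps/8$ whose projection to the real axis lies in $I$. For $V\in\mathcal V$ we have $h_V(z_*)\neq0$, and by Jensen's formula
\begin{align}\label{Phi}
\Phi_{\mathbb D}(V):=\sum_j\log_+\frac{R}{|z_j-z_*|}=\avg_{\partial\mathbb D}\log|h_V|-\log|h_V(z_*)|.
\end{align}
Thus $\Phi_{\mathbb D}$ is nonnegative, and it is subharmonic on every complex line in $\mathcal V$.

\begin{lemma}\label{lem one disk}
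If $\eps$ is small, there is $W\in L^\infty(U)$ with $\|W\|_\infty\leq\eps^3$ and $\Phi_{\mathbb D}(V_0+W)\geq cM$.
\end{lemma}

\begin{proof}
1. Let $\mathcal G(a,z)$ be the Green function of $\mathbb D$, and let $\Pi_a$ be its Poisson kernel, normalized to have mean one. Let $\mathbb D'$ be a closed disk in $\mathbb D\cap\{\im z<\eps/4\}$ that is fixed after rescaling $\mathbb D$ to the unit disk. There is an absolute constant $C_1$ such that $\Pi_a\leq C_1$ for $a\in\mathbb D'$, and such that the mean of $\mathcal G(a,z)$ over $a\in\mathbb D'$ is at most $C_1\mathcal G(z_*,z)$ for all $z\in\mathbb D$. Put
\[
\Theta(V)=C_1\Phi_{\mathbb D}(V)-\sum_{z_j\in\mathbb D}\mathcal G(a,z_j).
\]
By averaging we can fix $a\in\mathbb D'$ such that $\Theta(V_0)\geq0$. The Poisson--Jensen formula gives
\begin{align}\label{Theta}
\Theta(V)=\avg_{\partial\mathbb D}\big((C_1-\Pi_a)\log|h_V|\big)+\log|h_V(a)|-C_1\log|h_V(z_*)|.
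\end{align}
Suppose that $\Theta(V)\geq0$, that $V+\zeta X\in\mathcal V$ for $|\zeta|\leq2$, and that $h_{V+X/2}(a)=0$. Average \eqref{Theta} over the potentials $V+\zeta X$, $|\zeta|=1$. The first term does not decrease, the second increases by at least $\log2$, and the third is unchanged. Hence
\begin{align}\label{gain}
\Theta(V+\zeta X)\geq\Theta(V)+\log2\qquad\mbox{for some }|\zeta|=1.
\end{align}
We will show that this step can be repeated $cM$ times.

2. Let $\mathcal Q$ be the space from Lemma \ref{lem quasi} for $z=a$. Divide $U$ into $J\leq C|U|\varrho^{-d}$ boxes of diameter at most $\varrho=\eps/(M|U|)$. Since $JM$ is bounded by a power of $1/\eps$, we can fix $N$, independent of $\eps$, with $JM\eps^N\leq\eps^4$. Let $n_0$ be the number of multi-indices of length at most $d$. Suppose that
\[
V=V_0+X_1+\dots+X_k,\qquad 0\leq k<\dim\mathcal Q/(2n_0),\qquad\Theta(V)\geq0,
\]
where each $X_i$ is supported in the union of two boxes and $\|X_i\|_\infty\leq C_2J\eps^N$. The constant $C_2$ is absolute and is fixed below.

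There is $u\in\mathcal Q$ with $\|u\|=1$ whose derivatives up to order $d$ vanish at the centers of these boxes. By Taylor's formula, $|u|\leq C\varrho^{d+1}$ on them. Hence
\[
\sum_i\|X_iu\|\leq CMJ\varrho^{d+1}\eps^N\leq C\eps^{N+1},
\]
and so $\|(P_a(D)+V)u\|\leq\eps^N$ for small $\eps$. Since $\Theta(V)$ is finite, $h_V(a)\neq0$. So the inverse $G=(P_a(D)+V)^{-1}$ exists, and $\|G\|\geq\eps^{-N}$. We have
\[
G=g_a-g_aVg_a+g_aV(\one_UG\one_U)Vg_a,\qquad\|g_a\|\leq8/\eps,\qquad\|V\|_\infty\leq2\eps.
\]
It follows that $\|\one_UG\one_U\|\geq10^{-3}\eps^{-N}$. Consequently there is a union $E$ of at most two boxes such that the compact operator $G_E=\one_EG\one_E$ has norm $\sigma\geq10^{-3}\eps^{-N}/J$.

3. Because $P_a$ is even, $G_E$ is complex symmetric. The antilinear map $Sf=\overline{G_Ef}$ therefore satisfies $S^2=G_E^*G_E$. Let $f_0\neq0$ satisfy $S^2f_0=\sigma^2f_0$. Take $f=\sigma f_0+Sf_0$, or $f=\I f_0$ if this vanishes. Then $Sf=\sigma f$, that is, $G_Ef=\sigma\overline f$. As in \cite[Sect. 2]{BC}, we read off a potential from this equation: let $X=-2\sigma^{-1}f/\overline f$ where $f\neq0$, and $X=0$ elsewhere. Then $(1+\frac12XG)f=0$. Since
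\[
1+(V+\tfrac12X)g_a=(1+\tfrac12XG)(1+Vg_a),
\]
we have $h_{V+X/2}(a)=0$. Moreover, $X$ is supported in $E$ and $\|X\|_\infty\leq C_2J\eps^N$ with $C_2=2000$. So we can take $X_{k+1}=\zeta X$, with $\zeta$ from \eqref{gain}.

The iteration runs for $\lceil\dim\mathcal Q/(2n_0)\rceil$ steps. The sum $W$ of the $X_i$ satisfies $\|W\|_\infty\leq CMJ\eps^N\leq\eps^3$, and $C_1\Phi_{\mathbb D}(V_0+W)\geq\Theta(V_0+W)\geq cM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm many}]
Choose disjoint disks $\mathbb D_1,\dots,\mathbb D_B$ of the above form, with $c/\eps\leq B\leq C/\eps$. Let $W_b$ be the perturbation that Lemma \ref{lem one disk} provides for $\mathbb D_b$. Consider
\[
V_\zeta=V_0+\sum_{b=1}^B\zeta_bW_b,
\]
where the $\zeta_b$ are independent and uniformly distributed on the circle $|\zeta|=2$. For small $\eps$ we have $V_\zeta\in\mathcal V$ even for all $|\zeta_b|\leq3$. Fix $b$. We use subharmonicity in each of the other variables, and then \eqref{Harnack}, to get
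\[
\mathbb E\,\Phi_{\mathbb D_b}(V_\zeta)\geq\avg_{|\zeta_b|=2}\Phi_{\mathbb D_b}(V_0+\zeta_bW_b)\geq\tfrac13\Phi_{\mathbb D_b}(V_0+W_b)\geq cM.
\]
Hence $\sum_b\Phi_{\mathbb D_b}(V_\zeta)\geq cM/\eps$ for some $\zeta$. All eigenvalues satisfy $\im z_j<2\eps$, so each contributes at most $\log3$ to \eqref{Phi}. The disks therefore contain at least $cM/\eps$ eigenvalues, and they lie in $\{\re z\in I,\ \im z>\eps/8\}$.
\end{proof}

\section{Proof of Theorem \ref{thm sharp}}\label{sec sharp}

We keep the reduction of Section \ref{sec many} and assume that $\lambda_0>m$.

\subsection{The case $q>q_0$}

We superpose distant potentials, as in \cite{Bo}. Let $V,V'$ be bounded with compact support. For large $|y|$, the Birman--Schwinger operator of $V+V'(\cdot-y)$ is unitarily equivalent to a block operator whose diagonal entries are those of $V$ and $V'$. The off-diagonal entries tend to zero in norm as $|y|\to\infty$, locally uniformly in $z$. This is because translations commute with $R_0(z)$ and tend weakly to zero, while $v\langle D\rangle^{-s/2}$ is compact. Let $O$ be a relatively compact open subset of the upper half-plane. By the operator Rouch\'e theorem, for large $|y|$ the potential $V+V'(\cdot-y)$ has at least as many eigenvalues in $O$ as $V$ and $V'$ together.

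Let $\gamma<\gamma(q)$, let $\eta>0$ be small, and let $I$ be a short interval around $\lambda_0$. If $q_0<q\leq d$, apply Theorem \ref{thm many} with $\theta(d-1)=q-1-2\eta$. This gives a potential with $\|V\|_q^q\leq C\eps^\eta$ and at least $c\eps^{d-2q+4\eta}$ eigenvalues in $K$ with $\eps/8<\im z<2\eps$. If $q>d$, take $\theta=1$ and superpose $\lfloor\eps^{d-q+2\eta}\rfloor$ distant copies. Then again $\|V\|_q^q\leq C\eps^\eta$, and there are at least $c\eps^{-q+2\eta}$ such eigenvalues. In both cases, as $\eps\to0$,
\[
\|V\|_q+\|V\|_\infty\to0,\qquad\sum_{z_j\in K}\delta(z_j)^\gamma\to\infty,
\]
provided that $\gamma+4\eta<\gamma(q)$.

Now let $\gamma_n\uparrow\gamma(q)$. We add, one after the other, distant potentials $V_n$ of this kind, each producing eigenvalues in an open rectangle $O_n\subset K$ with $\sum\delta(z_j)^{\gamma_n}\geq n$. Isolated eigenvalues are stable under small bounded perturbations. So if the norms of the $V_n$ decrease fast enough, the sum $V=\sum_nV_n$ retains this property for every $n$. This proves the theorem for $q>q_0$.

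\subsection{The case $q\leq q_0$}

We identify radial functions with $L^2(0,\infty)$ by means of the factor $r^{(d-1)/2}$, and we write $\langle f_1,f_2\rangle=\int f_1f_2\rd r$, without conjugation. Subtracting the pole of $1/P_z$, we get for $z$ near $\lambda_0$
\[
g_z=c(z)(-\Delta-k(z)^2)^{-1}+B_z.
\]
Here $c$, $k$ and the bounded multipliers $B_z$ are holomorphic in a full disk around $\lambda_0$. For real $z$ we have $c,k,k'>0$, and $B_z$ has a real symbol. On radial functions, $(-\Delta-k^2)^{-1}$ has the kernel
\begin{align}\label{kernel}
\tfrac{\I\pi}2\sqrt{rr'}\,J_\nu(k\min\{r,r'\})\,H^{(1)}_\nu(k\max\{r,r'\}),\qquad\nu=d/2-1,
\end{align}
which is holomorphic in $k$ and bounded by $C\e^{|\im k|(r+r')}$. This continues $g_z$ to the full disk as a symmetric operator on compactly supported functions, and $g_z$ is compact on bounded intervals. Put $g=g_{\lambda_0}$, $k_0=k(\lambda_0)$ and $j(r)=\sqrt rJ_\nu(k_0r)$. The imaginary part of $g$ is a positive multiple of $j\langle j,\cdot\rangle$.

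Let $\phi$ be the indicator function of a compact interval on which $j>0$. For a bounded radial $V$ with compact support, put $\widetilde V=V+\phi\langle\phi,\cdot\rangle$. We call $V$ \emph{regular} if $1+\widetilde Vg$ is invertible on $L^2(0,R)$ for large $R$, and if $f_z=(1+\widetilde Vg_z)^{-1}\phi$ satisfies $\langle j,f_{\lambda_0}\rangle\neq0$. In this case
\[
F_V(z)=1-\langle\phi,g_zf_z\rangle
\]
is holomorphic near $\lambda_0$, and $(1+Vg_z)f_z=F_V(z)\phi$. The zeros of $F_V$ in the upper half-plane are thus eigenvalues. In particular, $F_V$ vanishes at $\lambda_0$ to some finite order $\mu\geq0$, which we call the \emph{order} of $V$.

\begin{lemma}\label{lem start}
There is a regular potential of order at least one.
\end{lemma}

\begin{proof}
On $\supp\phi$ the function $\im(g\phi)$ has a positive lower bound. Hence $V=-\phi/(g\phi)$ is bounded, $\im V>0$ almost everywhere on $\supp\phi$, and $(1+Vg)\phi=0$. If $(1+Vg)f=0$, then
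\[
\int\im V\,|gf|^2\rd r=\im\langle\overline f,gf\rangle=C|\langle j,f\rangle|^2.
\]
So $\langle j,f\rangle=0$ forces $f=0$, and the kernel of $1+Vg$ is spanned by $\phi$.

Suppose now that $(1+\widetilde Vg)f=0$. Pairing with $g\phi$ gives $\langle\phi,g\phi\rangle\langle\phi,gf\rangle=0$. As $\im\langle\phi,g\phi\rangle>0$, we get $\langle\phi,gf\rangle=0$. Then $f$ is a multiple of $\phi$, and hence $f=0$. Thus $1+\widetilde Vg$ is invertible, $f_{\lambda_0}=\phi/\langle\phi,g\phi\rangle$, and $F_V(\lambda_0)=0$.
\end{proof}

We use $\kappa=2(k(z)-k_0)$ as a local coordinate at $\lambda_0$. Note that $\im z$ is comparable to $\im\kappa$.

\begin{lemma}\label{lem far}
Let $V$ be regular. There is a constant $a_V\neq0$ with the following property. Fix $A>1$ and let $L\to\infty$. Suppose that $W$ is supported in a set $E\subset[L,AL]$ with $|E|\geq1$, that $L\|W\|_\infty\to0$, and that $\rho\to0$. Then $V+W$ is regular for large $L$. On the set $|\kappa|\leq\rho$, $|\im\kappa|\leq A/L$, the function $F_{V+W}$ is holomorphic in $\kappa$ and $W$, and uniformly there
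\[
F_{V+W}=F_V+a_V\int W(r)\e^{\I(2k_0+\kappa)r}\rd r+o(\|W\|_\infty|E|).
\]
\end{lemma}

\begin{proof}
We work on $L^2(0,AL)$. By \eqref{kernel} we have $\|g_z\|\leq CL$ and $\|\widetilde Vg_z\|\leq CL^{1/2}$. Hence the symmetric operator
\[
\Gamma=g_z(1+\widetilde Vg_z)^{-1}=g_z-g_z(1+\widetilde Vg_z)^{-1}\widetilde Vg_z
\]
has norm at most $CL$, and $\|W\Gamma\|\to0$. Let $u=\Gamma\phi=g_zf_z$. The asymptotics of the Hankel function give, for $L\leq r\leq AL$,
\[
u(r)=(b+o(1))\e^{\I k(z)r}+(B_zf_z)(r),
\]
where $b$ is a nonzero multiple of $\langle j,f_{\lambda_0}\rangle$. The functions $B_zf_z$ lie in a compact subset of $L^2$, so their norms in $L^2(L,\infty)$ are $o(1)$. In particular, $\|u\|_{L^2(E)}\leq C|E|^{1/2}$.

Since $1+(\widetilde V+W)g_z=(1+W\Gamma)(1+\widetilde Vg_z)$, this operator is invertible. Its inverse maps $\phi$ to $f_z-(1+\widetilde Vg_z)^{-1}y$, where $y=(1+W\Gamma)^{-1}Wu$. The function $y$ is supported in $E$ and satisfies
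\[
\|y\|\leq C\|W\|_\infty|E|^{1/2},\qquad\|y-Wu\|=o(\|W\|_\infty|E|^{1/2}).
\]
So $\langle j,f_{\lambda_0}\rangle$ changes by at most $CL^{1/2}\|y\|=o(1)$, and $V+W$ is regular. Finally, $F_{V+W}=F_V+\langle u,y\rangle$, which gives the formula with $a_V=b^2$.
\end{proof}

\begin{lemma}\label{lem step}
Let $V$ be regular of order $\mu\geq1$, and let $n\geq1$.
\begin{itemize}
\item[a)] There is a regular potential of order at least $n$.
\item[b)] Suppose that $\mu\geq N^2$ for some $N\geq3$. For all large $L$ there is $W$, supported in $[L,(n+2)L]$ and with $\|W\|_\infty\leq CL^{-N}$, such that $V+W$ is regular of order at least $n$ and has at least $cL^{1-1/N}$ eigenvalues in $K$ with $c/L<\im z<C/L$. The constants do not depend on $L$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $F_V=\kappa^\mu(c_V+O(\kappa))$ with $c_V\neq0$. For $t$ in a bounded subset of $\C^{n+1}$, consider
\[
W(r)=\frac{\omega\,\e^{-2\I k_0r}}{a_V\ell}\sum_{l=1}^{n+1}t_l\one_{[lL,\,lL+\ell]}(r),
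\]
where $1\leq\ell\leq L$ and $L\omega/\ell\to0$. Lemma \ref{lem far} gives
\begin{align}\label{model}
\frac{F_{V+W}}{\omega}=\frac{\kappa^\mu}{\omega}(c_V+o(1))+\frac{\e^{\I\ell\kappa}-1}{\I\ell\kappa}\sum_{l=1}^{n+1}t_l\e^{\I lL\kappa}+o(1).
\end{align}

a) Take $\ell=L$, $\omega=L^{-\mu}$, $t_{n+1}=0$ and $\kappa=\zeta/L$. Then \eqref{model} converges, locally uniformly in $(\zeta,t)$, to
\[
c_V\zeta^\mu+\frac{\e^{\I\zeta}-1}{\I\zeta}\sum_{l=1}^nt_l\e^{\I l\zeta}.
\]
The first $n$ Taylor coefficients of this function at $\zeta=0$ form an affine function of $(t_1,\dots,t_n)$, which is invertible by Vandermonde's determinant. For finite $L$ the corresponding map is holomorphic, and it converges to this one locally uniformly. It therefore has a zero for large $L$, which means that $V+W$ has order at least $n$.

b) Take $\ell=1$, $\rho=L^{-1/N}$ and $\omega=\rho^\mu\leq L^{-N}$. For $\kappa=\zeta/L$ the limit of \eqref{model} is now $\sum_lt_l\e^{\I l\zeta}$. Let $t^0$ be the coefficients of the polynomial $\pi(x)=x(1-x)^n$, for which this limit vanishes to order $n$ at $\zeta=0$. As in a), we can choose $t=t^0+o(1)$ so that $V+W$ has order at least $n$.

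Since $\pi(0)=0$ and $\pi'(0)=1$, we can fix a small $\sigma_0>0$ such that for $\sigma\in[\sigma_0,2\sigma_0]$ the equation $\pi(x)=-c_V\sigma^\mu$ has a simple root $x(\sigma)$, continuous in $\sigma$, with $0<|x(\sigma)|<1$. There are at least $c\rho L$ points $\kappa_i\in(4\pi/L)\Z$ with $\sigma_i:=\kappa_i/\rho\in[\sigma_0,2\sigma_0]$. At $\kappa=\kappa_i+\zeta/L$, \eqref{model} becomes
\[
c_V\sigma_i^\mu+\pi(\e^{\I\zeta})+o(1),
\]
uniformly in $i$ and for bounded $\zeta$. By Rouch\'e's theorem, $F_{V+W}$ has a zero with $\zeta=-\I\log x(\sigma_i)+o(1)$. These zeros are distinct, and their imaginary parts are positive and comparable to $1/L$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm sharp}]
By Lemmas \ref{lem start} and \ref{lem step} a), there is a regular potential $V_2$ of order at least $9$. For $N=3,4,\dots$ define $V_N=V_{N-1}+W_N$ by Lemma \ref{lem step} b), with $n=(N+1)^2$. If $L$ is large enough at the $N$-th step, then $|W_N(x)|\leq2^{-N}\langle x\rangle^{1-N}$, and the new eigenvalues satisfy
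\[
\sum\delta(z_j)^{1-2/N}\geq cL^{1/N}>N.
\]
We also take $L$ so large at each step that the later perturbations, which are arbitrarily small in $L^\infty$, preserve this inequality. The limit $V$ of the $V_N$ is radial and rapidly decaying, and $\sum_{z_j\in K}\delta(z_j)^\gamma=\infty$ for every $\gamma<1$.
\end{proof}

\section{Further results}\label{sec further}

Theorem \ref{thm many} also shows how fast the eigenvalue sums must grow with the norm of the potential.

\begin{corollary}\label{cor power}
Let $K$ be as in Theorem \ref{thm sharp}, and let $1\leq q<d$ and $\gamma,b>0$. Suppose that
\[
\sum_{z_j\in K}\delta(z_j)^\gamma\leq C\Big(1+\int|V|^q\rd x\Big)^b
\]
for all compactly supported $V$ with $\|V\|_\infty\leq1$. Then $b\geq(d-\gamma)/(d-q)$.
\end{corollary}

\begin{proof}
For the potentials of Theorem \ref{thm many} with $\theta=1$, the sum is at least $c\eps^{\gamma-d}$ and the integral is at most $C\eps^{q-d-\eta}$. Let $\eps\to0$ and then $\eta\to0$.
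\end{proof}

\begin{remark}
For $\gamma=2q-d$ we get $b\geq2$, so the power $2q$ in \eqref{mid} is optimal. For $\gamma=1$ we get $b\geq(d-1)/(d-q)$, which is the threshold in the Frank--Sabin bound listed as case (b) in \cite{CF}. Together with Theorem \ref{thm sharp}, this answers the part of \cite[Question 3]{CF} that concerns this threshold and the powers of $\delta(z_j)$ needed near a positive energy. We do not address the weights at zero and at infinity. The radial example of Theorem \ref{thm sharp} also confirms the conjecture in \cite[Remark 1(iv)]{CK}, that the inequality of that paper fails if $\delta(z_j)$ is raised to a power less than one.
\end{remark}

\appendix
\section{Proof of Lemma \ref{lem quasi}}

The real part of $P_z$ vanishes on a sphere $|\xi|=k$, where $k$ and the radial derivative of $\re P_z$ are bounded above and below by positive constants. On this sphere $P_z$ equals a constant $-\I y$. We have $y=\im z$ in the scalar cases and $y=2\im z\re z/(\re z+m)$ in the Dirac case, so $0<y\leq\eps/2$. Put $x_*=-Ly/\eps$. Then $|x_*|\leq L/2$ and
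\[
\mathcal P:=P_z(D)-\I\eps x_1/L=P_z(D)+\I y-\I\ell^{-2}(x_1-x_*).
\]
After translation by $x_*$ and Fourier transformation, $\mathcal P$ becomes the first order operator $\ell^{-2}\partial_{\xi_1}+P_z(\xi)+\I y$.

Write $\xi=(\xi_1,\xi')$ and $\kappa(\xi')=(k^2-|\xi'|^2)^{1/2}$. If $c_0$ is small, then for $|t|,|\xi'|\leq2c_0$,
\[
\int_0^t\big(P_z(\kappa(\xi')+t',\xi')+\I y\big)\rd t'=t^2E(t,\xi'),
\]
where $E$ has uniformly bounded derivatives of every order and $\re E\geq c>0$. Let $\psi\in C_c^\infty(-c_0,c_0)$ equal $1$ near the origin, and let $\varphi\neq0$ be a smooth function supported in $\{|\xi'|<1/2\}$. For $\nu\in\Z^{d-1}$ with $|\nu|\leq c_0w^2/\ell$, define
\[
\widehat{u_\nu}(\xi)=\e^{-\I x_*\xi_1}\,\psi(t)\,\e^{-\ell^2t^2E(t,\xi')}\,\varphi(w\xi'-\nu),\qquad t=\xi_1-\kappa(\xi').
\]
The number of these functions is comparable to $M$. Their Fourier supports are disjoint and lie in a fixed ball. So they are orthogonal, and the bound for $\partial^\alpha u$ holds on their span $\mathcal Q$. When $\mathcal P$ is applied to $u_\nu$, only the term containing $\psi'$ survives. Hence $\|\mathcal Pu_\nu\|\leq C\e^{-c\ell^2}\|u_\nu\|$.

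To locate $u_\nu$ in space, we use the variables $\eta_1=\ell(\xi_1-\kappa(\nu/w))$ and $\eta'=w\xi'-\nu$. Then $\ell t=\eta_1-\vartheta(\eta')$, where
\[
\vartheta(\eta')=\ell\big(\kappa((\nu+\eta')/w)-\kappa(\nu/w)\big).
\]
For $|\eta'|<1/2$ we have $|\nabla\kappa(\xi')|\leq C|\xi'|\leq Cw/\ell$, and also $\ell\leq w^2$. So $\vartheta$ and all its derivatives are uniformly bounded. As functions of $\eta$, the $\e^{\I x_*\xi_1}\widehat{u_\nu}$ therefore form a bounded set in the Schwartz space, and their $L^2$ norms are bounded below. It follows that for every $N$,
\[
|u_\nu(x)|\leq C_N\|u_\nu\|\,(\ell w^{d-1})^{-1/2}\Big(1+\frac{|x_1-x_*|}{\ell}+\frac{|x'|}{w}\Big)^{-N}.
\]
Outside $U$ the expression in parentheses is at least $\eps^{-\tau}/2$. Since $P_z(D)+V_0=\mathcal P+\I\eps L^{-1}x_1\one_{\R^d\setminus U}$, we obtain $\|(P_z(D)+V_0)u_\nu\|\leq C_N\eps^N\|u_\nu\|$ for all $N$. As $\dim\mathcal Q$ is bounded by a power of $1/\eps$, the same bound holds on $\mathcal Q$. \qed

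\end{document}
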